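\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tint}{{\textstyle\int}}

\begin{document}
\title[Integrals of motion on $\mathcal W$-superalgebras]{All integrals of motion of Drinfeld--Sokolov equations\\ on classical $\mathcal W$-superalgebras}
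\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpentier, Lee and Suh constructed an integrable hierarchy on each rectangular $\W$-superalgebra. We consider the Drinfeld--Sokolov hierarchy of an arbitrary integrable triple, a setting which covers all even nilpotent elements of $\gl(m|n)$, and we determine all polynomial integrals of motion of each nontrivial equation of weight greater than one. They are spanned by the Hamiltonians of the hierarchy, the local functionals of a smaller $\W$-superalgebra, and finitely many odd functionals. As an application, we obtain maximal integrable systems on all classical $\W$-superalgebras of $\gl(m|n)$.
\end{abstract}
\maketitle

\section{Introduction}

The Korteweg--de Vries equation has infinitely many polynomial conservation laws, given by the residues of the half-integer powers of $\partial^2+u$. Kruskal, Miura, Gardner and Zabusky \cite{KMGZ} proved that it has no others. The first statement has been widely generalized. Gelfand and Dickey \cite{GD} treated operators of any order, and Drinfeld and Sokolov \cite{DS} attached a bi-Hamiltonian hierarchy to the principal nilpotent element of any simple Lie algebra. Matrix operators correspond to rectangular nilpotent elements \cite{FHM}.

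De Sole, Kac and Valeri \cite{DSKV13,DSKV16} developed the theory for the classical $\W$-algebras $\W(\g,f)$ in the language of Poisson vertex algebras. With Jibladze \cite{DSJKV1,DSJKV2}, they showed that a bi-Hamiltonian hierarchy arises from every \emph{integrable triple} $(f_1,f_2,E)$. Here $f=f_1+f_2$, and $f+E$ has semisimple part $f_1+E$ and nilpotent part $f_2$. They found such triples for all but seven nonzero nilpotent orbits in simple Lie algebras.

For Lie superalgebras, Suh \cite{Suh} constructed hierarchies when $f+E$ is semisimple. Carpentier, Lee and Suh \cite{CLS} identified the rectangular $\W$-superalgebra $\W(\gl(Nm|Nn),f)$ with the superalgebra of differential polynomials in the entries of the even $(m|n)\times(m|n)$ matrix operator
\[
L=\partial^N+u_{N-1}\partial^{N-1}+\dots+u_0 .
\]
Their main theorem says that the equations
\begin{equation}\label{eq:lax}
\frac{dL}{dt_k}=[(L^{k/N})_+,L],\qquad k\geq1,
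\end{equation}
form an integrable system, with integrals of motion $\int h_l$, where $h_l=\frac Nl\Res\str L^{l/N}$.

\medskip
These are existence results. Our objective is to prove the analogue of the second statement, that there are no other conservation laws, for general nilpotent elements. For principal nilpotent elements, the related problem of finding all local integrals of affine Toda field theory was solved by Feigin and Frenkel \cite{FF}. In our setting $f+E$ need not be regular or semisimple, and the answer contains more than the known Hamiltonians.

Let $\h$ be the centralizer of $f_1+zE$ in $\g[z^{\pm1}]$. Each element $b$ of its center $Z(\h)$ defines a Hamiltonian $H_b$ and a flow $\partial_b$ on $\W(\g,f)$. If $b$ has weight $j$, in the sense of Section \ref{sec:hier}, then $\partial_b$ raises conformal weights by $j$.

\begin{thm}\label{thm:A}
Let $\g$ be $\gl(m|n)$, a simple Lie algebra, or a simple basic classical Lie superalgebra other than $\mathfrak{psl}(n|n)$. Let $f\neq0$ be an even nilpotent element with an integrable triple $(f_1,f_2,E)$. Let $b\in Z(\h)$ have weight greater than $1$ and not be central in $\g[z^{\pm1}]$. Then the space of all integrals of motion in $\int\W(\g,f)$ of the single equation $dw/dt=\partial_bw$ is
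\[
\mathcal H\oplus\tint\cS\oplus\mathcal O ,
\]
where the summands do not depend on $b$ and are as follows.
\begin{enumerate}[\rm(a)]
\item $\mathcal H$ is the span of the $H_a$ for $a\in Z(\h)$ of positive weight. It is infinite dimensional and abelian.
\item $\cS$ is the center of the second $\lambda$-bracket. It is a Poisson vertex subalgebra isomorphic to $\W(\kk,f_2)$, for the subalgebra $\kk\subset\g$ of Lemma \ref{lem:height}.
\item $\mathcal O$ is a finite dimensional space of odd functionals, isomorphic to the odd part of the space $\mathfrak a$ in \eqref{eq:a}.
\end{enumerate}
\end{thm}

Every even nilpotent element of $\gl(m|n)$ has an integrable triple (Example \ref{ex:gl}). For Lie algebras $\mathcal O=0$, and the theorem applies to all the hierarchies of \cite{DSJKV1}. For superalgebras $\mathcal O$ can be nonzero (Example \ref{ex:osp}). The bound on the weight is sharp, since for $\mathfrak{sl}_2$ the flow of weight $1$ is $\partial$. In the rectangular case we obtain the converse of the theorem of \cite{CLS}.

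\begin{thm}\label{thm:B}
Let $N,k\geq2$ with $N\nmid k$. A local functional is an integral of motion of the $k$-th equation \eqref{eq:lax} if and only if it is the sum of a linear combination of the $\int h_l$ and a local functional of the entries of $u_{N-1}$.
\end{thm}

Since $\cS$ is again a $\W$-superalgebra, the classification can be iterated. This produces integrable systems which cannot be enlarged.

\begin{thm}\label{thm:C}
Let $f\in\gl(m|n)$ be an even nilpotent element with $r$ Jordan blocks. The $r$ Drinfeld--Sokolov hierarchies and the linear hierarchy defined in Section \ref{sec:max} span a maximal abelian subalgebra of $\int\W(\gl(m|n),f)$. In the rectangular case, the same construction extends \eqref{eq:lax} to a maximal abelian subalgebra.
\end{thm}

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:hier} we construct the hierarchy, by adapting the dressing method of \cite{DS,DSKV13,DSJKV1,Suh}, and we identify $\cS$. For $\gl_N$, the existence of a block of generators which does not evolve was observed in \cite{CDSKVL}.

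Theorem \ref{thm:A} is proved in Section \ref{sec:int} in three steps. First, a symmetry of one equation conserves an infinite series of Hamiltonians. This step develops the idea of canonical conservation laws from the symmetry approach \cite{MSS}. Next, every integral of motion belongs to a Lenard--Magri sequence \cite{Magri}. Finally, we classify these sequences. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:gl}. We do not treat $\mathfrak{psl}(n|n)$, which has outer derivations, or non-polynomial densities.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Formulas are written for even elements. Odd elements are reduced to this case by multiplying them by auxiliary odd constants.

\subsection{Poisson vertex superalgebras}
We refer to \cite{BDSK,CLS} for the axioms of a Poisson vertex superalgebra (PVsA). Let $\mathcal V$ be a superalgebra of differential polynomials and let $\int\mathcal V=\mathcal V/\partial\mathcal V$. A \emph{vector field} is a derivation commuting with $\partial$. A \emph{test function} is an additional differential indeterminate, killed by the vector fields of $\mathcal V$. Given a $\lambda$-bracket and $F=\int v$, we put $X_F=\{v\,_\lambda\,\cdot\}|_{\lambda=0}$ and $\{F,G\}=X_F(G)$. We call $F$ a \emph{Casimir} if $X_F=0$, and an \emph{integral of motion} of a vector field $X$ if $X(F)=0$.

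\begin{lem}\label{lem:order}
Let $V$ be a vector superspace and $\Gamma$ an $\operatorname{End}V$-valued polynomial in the undifferentiated generators of $\mathcal V$. If $\psi\in\mathcal V\otimes V$ and $\partial\psi+\Gamma\psi=0$, then $\psi$ is constant.
\end{lem}
\begin{proof}
Otherwise $\partial\psi$ has higher differential order than $\Gamma\psi$.
\end{proof}

\begin{lem}\label{lem:span}
Suppose that $\mathcal V$ has finitely many generators, of positive weights, and that $\partial$ has weight $1$. Let $u$ be a column formed by some of the generators. Let $y_k$ be a sequence of columns of the same size, with homogeneous entries whose weights tend to infinity. Assume that the part of $y_k$ which is linear in $u$ with constant coefficients is $M_k(\partial)u$, where $\det M_k(\xi)\neq0$. If a row $A(\partial)$ of differential operators over $\mathcal V$ kills every $y_k$, then $A=0$.
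\end{lem}
\begin{proof}
Let $A^0$ be the part of $A$ of lowest polynomial degree. For large $k$, the column $y_k$ has no constant term, so $A^0$ kills its linear part. This linear part involves only derivatives of higher order than those in the coefficients of $A^0$. Hence $A^0(\xi)M_k(\xi)=0$, and $A^0=0$.
\end{proof}

\subsection{Classical $\W$-superalgebras}
Let $\g=\g'\oplus\mathfrak c$, where $\g'$ is one of the algebras of Theorem \ref{thm:A} and $\mathfrak c$ is even and abelian. The summand $\mathfrak c$ is needed only for Theorem \ref{thm:C}. Fix a nondegenerate even supersymmetric invariant form $(\,|\,)$ with $\g'\perp\mathfrak c$, equal to the supertrace form on $\gl(m|n)$.

Let $(e,2x,f)$ be an even $\mathfrak{sl}_2$-triple, possibly zero. Let $\g=\bigoplus_j\g_j$ be the $\ad x$-grading and $d$ its largest degree. Write $\g^e,\g^f$ for the centralizers, $\g^\natural=\g^f\cap\g_0$, and $\pi:\g\to\g^f$ for the projection along $[e,\g]=(\g^e)^\perp$.

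The superalgebra $\W=\W(\g,f)$ consists of the gauge invariant differential polynomials on $f+\g_{\geq-1/2}$; see \cite{DSKV13} and \cite[Theorem 3.11]{Suh}. By restriction to the slice $f+\g^e$, it is the superalgebra of differential polynomials in the coordinates of a generic even element $q$ of $\g^e$. The coordinates along $\g^e\cap\g_j$ have conformal weight $1+j$. We write $A\in V$ to say that $A$ takes values in $V$, with coefficients in $\W$ and possibly in test functions. The gradient $\delta F\in\g^f$ is defined by $X(F)=\int(\delta F|Xq)$ for all $X$.

Put $\cL=\partial+f+q$. The map $\ad f:[e,\g]\to[f,\g]$ is bijective and lowers degrees, while $\partial+\ad q$ does not lower them. Hence each $a\in\g^f$ has a unique \emph{lift} $\tilde a\in\g$ with $\pi\tilde a=a$ and $[\cL,\tilde a]\in\g^e$. The bracket of $\W$ is given by
\begin{equation}\label{eq:P}
X_F(q)=P(\delta F),\qquad P(a)=[\cL,\tilde a].
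\end{equation}
Indeed, a Hamiltonian flow of the affine PVsA is the gauge transformation by the gradient, and the reduction corrects the gradient by an element of $\g_{>0}$ so as to preserve the slice. All nonzero levels give \eqref{eq:P} after rescaling the generators and the bracket.

Let $a,a'$ be independent of $q$, and let $X$ be a vector field. Since $X\tilde a,X\tilde a'\in(\g^e)^\perp$, we have
\begin{equation}\label{eq:dP}
X\tint(a'|Pa)=X\tint(\tilde a'|[\cL,\tilde a])=\tint(\tilde a'|[Xq,\tilde a]).
\end{equation}
For $a\in\g^e\cap\g_j$ and a test function $\chi$, the operator $P|_{q=0}$ sends $\chi(\ad f)^{2j}a$ to $\pm\chi^{(2j+1)}a$. So the constant term of the $\lambda$-bracket pairs only generators of equal weight, and it is nondegenerate over $\C(\lambda)$.

Let $\omega=(f|q)+\frac12(q|q)$. The gradient of $\int\chi\omega$ has the lift $\chi(f+q)-\chi'x-\frac12\chi''e$. It follows that
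\begin{equation}\label{eq:vir}
\{\omega\,_\lambda\,w\}=(\partial+\Delta_w\lambda)w+O(\lambda^2)
\end{equation}
for every $w\in\W$ of weight $\Delta_w$.

The proof of the next lemma uses the energy operator, as in \cite{BaDSK}, and the vacuum-preserving algebra of \cite{BW}.

\begin{lem}\label{lem:ham}
Let $X$ be a vector field of weight $\gamma$ which is a derivation of the $\lambda$-bracket. Suppose that $X(\int\omega)=0$ and $X(c|q)=0$ for $c\in\mathfrak c$. Then $X=X_G$ for some $G$ of weight $\gamma+1$.
\end{lem}
\begin{proof}
Write $X\omega=\partial v$. Applying $X$ to \eqref{eq:vir} and taking the coefficient of $\lambda$ gives $\gamma X=X_{\int v}$. It remains to treat $\gamma=0$.

\emph{Step 1.} Adjoin a variable $t$ of weight $-1$ with $\partial t=1$, and put $\ell_a=\int(e^{-t\ad f}a|q)$ for $a\in\g$. Let $I\subset\int\W[t]$ be the span of the functionals of degree at least $2$ in $q$. By \eqref{eq:P}, the functionals whose Hamiltonian field vanishes at $q=0$ form the space $\ell_\g\oplus I$, and $a\mapsto\ell_a$ is injective. This space is a Lie superalgebra with ideal $I$, and \eqref{eq:dP} gives $\{\ell_a,\ell_{a'}\}\in\ell_{[a,a']}+I$.

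The field $X$ vanishes at $q=0$, so it preserves $\ell_\g\oplus I$ and $I$. It therefore induces a derivation $\mathsf d$ of $\g$ of degree zero. By hypothesis $\mathsf df=0$ and $\mathsf d\mathfrak c=0$. For $a,a'\in\g^\natural$, the constant term of $\{(a|q)_\lambda(a'|q)\}$ is $\lambda(a|a')$. Hence $\mathsf d$ is skew on $\g^\natural$.

\emph{Step 2.} We show that $\mathsf d$ is inner. It preserves $\g'$, since $\g'=[\g',\g']+(\g'\cap\g^\natural)$. If $\g'$ is simple, all its derivations are inner \cite[Proposition 5.1.2]{Kac}.

Let $\g'=\gl(m|n)$. Choose the diagonal subalgebra $\mathfrak t$ so that it contains the projection $t_0\in\g^\natural$ onto a Jordan block of $f$. Note that $\str t_0\neq0$. Derivations of nonzero $\mathfrak t$-weight are inner, and inner derivations are skew. So we may suppose that $\mathsf de_{ij}=c_{ij}e_{ij}$ for $i\neq j$ and $\mathsf dy=\phi(y)1$ for $y\in\mathfrak t$. Skewness gives $\phi(t_0)=0$, and then $\phi(1)=0$. For $t_{ij}=[e_{ij},e_{ji}]$ we have $(c_{ij}+c_{ji})t_{ij}=\phi(t_{ij})1$. Applying $\phi$ shows that both sides vanish. Thus $\phi=0$ and $c_{ji}=-c_{ij}$. Together with $c_{ij}+c_{jk}=c_{ik}$, this shows that $\mathsf d$ is inner.

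Now $\mathsf d=\ad c$ with $c\in\g^\natural$. After subtracting $X_{\ell_c}$ from $X$, we may assume that $\mathsf d=0$.

\emph{Step 3.} We show that $X=0$. For a generator $w$ of weight $j+1$ we have $\int t^{2j}w\in\ell_\g$. The linear part of $Xw$ has the form $\sum_{i\leq j}\partial^iw_i$, where the $w_i$ are linear combinations of generators. The condition $\mathsf d=0$ gives $\sum_i\int t^{2j}\partial^iw_i=0$, so all $w_i$ vanish.

Suppose that $X\neq0$. Let $r\geq2$ be the least polynomial degree occurring in $Xq$. Let $w$ be a generator of least weight such that $Xw$ has a nonzero part $y$ of degree $r$. Then $y$ involves only generators of weight less than $\Delta_w$. For any such generator $w'$, the part of degree $r-1$ of $X\{w'_\lambda w\}=\{Xw'_\lambda w\}+\{w'_\lambda Xw\}$ is
\[
\sum_{v,i}\frac{\partial y}{\partial v^{(i)}}\,\lambda^i\,\{w'_\lambda v\}\big|_{q=0}=0,
\]
where $v$ runs over the generators. Nondegeneracy of the constant term gives $y=0$, a contradiction.
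\end{proof}

\subsection{Integrable triples and the second bracket}
\begin{defn}
An \emph{integrable triple} for $f$ consists of even elements $f_1,f_2\in\g_{-1}$ and $0\neq E\in\g_p$, with $p\in\{d,d-\frac12\}$, such that
\begin{enumerate}[(i)]
\item $f=f_1+f_2$, $[f_1,f_2]=[E,f_2]=0$, and $f_1+E$ is semisimple;
\item $[E,y]=0$ whenever $y\in\g_{1/2}$ and $[f,y]\in[E,\g]$.
\end{enumerate}
\end{defn}

Condition (ii) says that the centralizer of $E$ in $\g_{1/2}$ is coisotropic for the form $(f|[\cdot,\cdot])$. It is automatic if $p=d$. For simple Lie algebras and $f\ne0$ this is the definition of \cite{DSJKV1}, where no other values of $p$ can occur by \cite{DSJKV2}. Note that $[E,\g_{\geq1}]=0$, and that $p=0$ exactly when $f=0$.

\begin{ex}\label{ex:gl}
Let $\g'=\gl(m|n)$ and $\C^{m|n}=V_1\oplus V'$, where $V_1$ is a largest Jordan block of $f$ and $V'$ is the sum of the others. Let $f_1,f_2$ be the restrictions of $f$ to $V_1,V'$, and let $E$ span the top degree of $\gl(V_1)$. Then $p=d$, and $f_1+E$ is diagonalizable and invertible on $V_1$. So this is an integrable triple.
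\end{ex}

We fix an integrable triple from now on.

\begin{lem}\label{lem:lift}
If $A,A'\in\g$ and $[\cL,A]+[E,A']\in\g_{\geq0}$, then the lift of $\pi A$ is $A+y$, where $y\in\g_{>0}$ and $[E,y]=0$.
\end{lem}
\begin{proof}
We have $y\in[e,\g]$ and $[\cL,y]\in[E,A']+\g_{\geq0}\subset\g_{\geq-1/2}$. Since $\ad f$ is injective on $[e,\g]$, the lowest degree terms give $y\in\g_{\geq1/2}$ and $[f,y_{1/2}]\in[E,\g]$. Now apply (ii).
\end{proof}

Let $\tau$ be the vector field with $\tau q=E$. Define a second $\lambda$-bracket $\{\,_\lambda\,\}_K$ as the Lie derivative of the first along $\tau$, so that
\begin{equation}\label{eq:XK}
X^K_F=[\tau,X_F]-X_{\tau F}.
\end{equation}
By \eqref{eq:dP}, its operator $K$ is given by
\begin{equation}\label{eq:K}
\tint(a'|Ka)=\tint(\tilde a'|[E,\tilde a]).
\end{equation}
For $a$ independent of $q$, Lemma \ref{lem:lift} with $A=\tau\tilde a$ and $A'=\tilde a$ gives $[E,\tau\tilde a]=0$. So $\tau$ kills \eqref{eq:K}, and the substitution $q\mapsto q+zE$ turns $P$ into $P+zK$. Hence $P$ and $K$ are compatible PVsA structures.

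\section{Hierarchies associated with integrable triples}\label{sec:hier}

\subsection{The centralizer}
Put $N=p+1$ and grade $\hg=\g[z^{\pm1}]$ by $\deg z=-N$. Since $N>d$,
\begin{equation}\label{eq:deg}
\hg_{\geq0}=\g_{\geq0}\oplus z^{-1}\g[z^{-1}],\qquad \hg_{\leq0}=\g_{\leq0}\oplus z\g[z],\qquad\hg_0=\g_0 .
\end{equation}
We use the form $(az^i|a'z^j)=\delta_{i+j,0}(a|a')$. Let
\[
\Lambda_s=f_1+zE,\qquad\Lambda=\Lambda_s+f_2,\qquad\h=\ker\ad\Lambda_s .
\]
Setting $z=1$ identifies each $\hg_j$ with an eigenspace of $\theta=\exp(2\pi\sqrt{-1}\ad x/N)$ in $\g$, and maps $\h$ onto the centralizer $\mathfrak l$ of $f_1+E$. Hence $\hg=\h\oplus\h^\perp$ with $\h^\perp=[\Lambda_s,\hg]$, and both $\ad\Lambda_s$ and $\ad\Lambda$ are invertible on $\h^\perp$. The algebra $\mathfrak l$ contains a Cartan subalgebra $\mathfrak t$ of $\g_{\bar0}$, which is its own centralizer in $\g$. So the center of $\mathfrak l$ consists of even semisimple elements.

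We recall the graded Jacobson--Morozov theorem \cite{Vin}: in a reductive Lie algebra, a nilpotent eigenvector of an automorphism of finite order lies in an $\mathfrak{sl}_2$-triple whose semisimple element is fixed. Applied to $\mathfrak l_{\bar0}$ and $\theta$, it gives a triple $(e_2,2x_2,f_2)$ in $\mathfrak l$ with $x_2\in\g_0$. (If $f_2=0$, take the zero triple.) Since $x_2$ and $f_2$ determine $e_2$, we have $e_2\in\g_1$. Being homogeneous, these elements commute with both $f_1$ and $E$, so they lie in $\h$.

In a graded $\h$-module, a vector of degree $j$ and $x_2$-eigenvalue $j'$ is said to have \emph{height} $j-j'$. A superscript $(i)$ denotes the component of height $i$. Each $\h^{(i)}$ is a finite dimensional module over $(e_2,2x_2,f_2)$, dual to $\h^{(-i)}$, and $z\h^{(i)}=\h^{(i-N)}$.

\begin{lem}\label{lem:height}
We have $\h^{(i)}\subset\hg_{>0}$ for $i>0$ and $\h^{(i)}\subset\hg_{<0}$ for $i<0$. Moreover, $\kk:=\h^{(0)}$ is contained in $\g$.
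\end{lem}
\begin{proof}
Let $i\geq0$ and let $M\subset\h^{(i)}$ be an irreducible $\mathfrak{sl}_2$-submodule. Its degrees are $i-r,\dots,i+r$ for some $r$. Suppose that $i\leq r$. Then either $M$ meets $\hg_0=\g_0$, or it contains a vector $v$ of degree $\frac12$ with $[f_2,v]\neq0$. In the latter case $[f_2,v]\in\g[z^{-1}]\cap\g[z]=\g$ by \eqref{eq:deg}. In both cases $M\subset\g$, by irreducibility.

The highest vector $v'\in\g_{i+r}$ of $M$ then commutes with $f_1$. So $(\ad f_2)^{2(i+r)}v'=(\ad f)^{2(i+r)}v'\neq0$, which forces $i=0$. This proves the claims for $i\geq0$. The case $i<0$ follows by duality.
\end{proof}

\subsection{Hamiltonians}
If $v$ is a homogeneous vector of a graded space, we give $w\otimes v$ the \emph{weight} $\Delta_w-\deg v$. We allow infinite sums of terms of a fixed weight. The operator $\cL(z)=\partial+\Lambda+q$ has weight $1$.

Since $\hg_j=[\Lambda,\hg_{j+1}]\oplus\h^{e_2}_j$, induction on the degree gives $U\in\hg_{\geq1}$ of weight $0$ and $\eta\in\h^{e_2}_{\geq0}$ of weight $1$ such that
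\begin{equation}\label{eq:dress}
e^{\ad U}\cL(z)=\partial+\Lambda+\eta .
\end{equation}
By Lemma \ref{lem:height}, $\eta$ has no components of negative height. Put
\[
s=\eta^{(0)}\in\kk^{e_2},\qquad\nabla=\ad(\partial+\Lambda+\eta),\qquad D=\partial+f_2+\eta .
\]
The operator $D$ acts on elements with values in any graded $\h$-module. On $\h$ it equals $\nabla$. On $\h^\perp$ the operator $\nabla$ is invertible, with leading term $\ad\Lambda$.

For a constant $v\in\g^e$, let $\dot\eta(v)$ and $\dot s(v)$ be the linear parts of $\eta$ and $s$ evaluated at $q=v$. By \eqref{eq:dress},
\begin{equation}\label{eq:lin}
(a|\dot\eta(v))=(a|v)\qquad\text{whenever }[\Lambda,a]=0 .
\end{equation}
In particular, for $c\in\kk^{f_2}\subset\g^f$ we have $(c|s)=(c|q)$ modulo derivatives and products. Hence the coordinates of $s$ can be completed by homogeneous elements $u=(u_1,\dots,u_l)$ to a free generating set of $\W$. Let $\cS$ be the differential subalgebra generated by the coordinates of $s$.

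For any vector field $X$ we have $e^{\ad U}X=X-V_X$ with $V_X\in\hg_{\geq1}$. Conjugating $[X,\cL(z)]=Xq$ gives
\begin{equation}\label{eq:var}
X\eta=e^{\ad U}(Xq)-\nabla V_X .
\end{equation}
Call $C\in\h$ \emph{admissible} if $DC\in\hg_{\geq0}$. For such $C$, write $R=e^{-\ad U}C=\sum_iR_iz^i$ and $a(C)=\pi R_0$. Note that $a(C)=0$ if $C\in\hg_{>0}$.

\begin{lem}\label{lem:adm}
Let $C$ be admissible.
\begin{enumerate}[\rm(a)]
\item $\int(C|X\eta)=\int(a(C)|Xq)$ for every vector field $X$.
\item $Ka(C)=-Pa(z^{-1}C)$.
\item Let $X$ be the vector field with $Xq=Pa(C)$. There are $A\in\g[z]$ and $B\in\h_{>0}$ such that
\[
Xq=[\cL(z),A],\qquad e^{\ad U}(X+A)=X+C+B,\qquad X\eta=D(C+B).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{eq:var}, since $\int(C|\nabla V_X)=-\int(DC|V_X)=0$ for degree reasons.

We have $[\cL(z),R]\in\hg_{\geq0}$. So $[\cL,R_i]+[E,R_{i-1}]$ vanishes for $i\geq1$ and lies in $\g_{\geq0}$ for $i=0$. By Lemma \ref{lem:lift}, the lift of $a(C)$ is $R_0+y$ with $y\in\g_{>0}$ and $[E,y]=0$. Then \eqref{eq:K} gives
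\[
\tint(a'|Ka(C))=-\tint(\tilde a'|[\cL,R_1])=\tint(Pa'|\pi R_1)=-\tint(a'|P\pi R_1),
\]
which is (b).

For (c), take $A=y+\sum_{i\geq0}R_iz^i$. The first equality is then clear. Since $A\in R+\hg_{>0}$, the second holds with some $B\in\hg_{>0}$. Conjugating $[X+A,\cL(z)]=0$ gives $X\eta=\nabla(C+B)$. As $\nabla$ is injective on $\h^\perp$, we get $B\in\h$.
\end{proof}

Consider the following space of constant admissible elements:
\begin{equation}\label{eq:a}
\mathfrak a=\bigoplus_{j>0}\big\{b\in\h^{(-j)}\ \big|\ [b,\h^{(i)}]=0\text{ for }0\leq i\leq j\big\}.
\end{equation}
It contains the elements of $Z(\h)$ of positive weight. Its summands with $j\geq N$ lie in $Z(\h)$, because $z\h^{(i)}=\h^{(i-N)}$. For $b\in\mathfrak a+Z(\h)$, put $H_b=\int(b|\eta)$. By Lemma \ref{lem:adm}(a), $\delta H_b=a(b)$. For $b\in Z(\h)$, put $\partial_b=X_{H_b}$. When $b=z^k\Lambda_s$ with $k\in\Z$, we write $H_k$ and $\partial_k$.

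\begin{prop}\label{prop:hier}
\begin{enumerate}[\rm(a)]
\item For $b,b'\in Z(\h)$ we have $\partial_b=-X^K_{H_{zb}}$ and $\{H_b,H_{b'}\}=0$.
\item $\cS$ is central for $\{\,_\lambda\,\}_K$, and is a sub PVsA of $\W$ isomorphic to $\W(\kk,f_2)$.
\item Every $\partial_b$ kills $\cS$ and the functionals $H_a$ for $a\in\mathfrak a$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The first claim is Lemma \ref{lem:adm}(b). It gives $\{H_b,H_{b'}\}=\{H_{z^ib},H_{z^{-i}b'}\}$, and $H_{z^{-i}b'}=0$ for large $i$.

(b) Let $c$ be a $\kk^{f_2}$-valued test function, and let $\tilde c\in\kk$ be its lift for the operator $\partial+f_2+s$. By Lemma \ref{lem:height}, $\tilde c$ is admissible and $z^{-1}\tilde c\in\hg_{>0}$. By Lemma \ref{lem:adm}, $\delta\int(c|s)=a(\tilde c)$ and $Ka(\tilde c)=0$. So $\cS$ is central for $K$.

For $X=X_{\int(c|s)}$, Lemma \ref{lem:adm}(c) gives $Xs=[\partial+f_2+s,\tilde c+B^{(0)}]$ with $B^{(0)}\in\kk_{>0}$. Since $Xs\in\kk^{e_2}$, uniqueness of lifts gives $B^{(0)}=0$. This is formula \eqref{eq:P} for $\W(\kk,f_2)$.

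(c) By (a), $\partial_b$ kills the center of $K$, the Casimirs of $K$, and the $H_a$ with $a\in Z(\h)$. If $a\in\mathfrak a$ has height greater than $-N$, then $z^{-1}a\in\hg_{>0}$, so $H_a$ is a Casimir of $K$.
\end{proof}

\subsection{Linearization of the flows}
Let $\cD$ be the superalgebra of finite sums of homogeneous pseudo-differential operators over $\W$, and let $\cT=\cD\otimes_\W(\W\otimes\g^e)$. Fix a test function $\chi$. We identify $\sum_{i\geq0}\partial^i\otimes v_i\in\cT$ with the vector field $Z$ given by $Zq=\sum_iv_i(-\partial)^i\chi$. For a vector field $X$ of $\W$, the operator $\mathsf L_XZ=[X,Z]$ satisfies
\begin{equation}\label{eq:semi}
\mathsf L_X(QZ)=X(Q)Z+Q\,\mathsf L_XZ
\end{equation}
for differential operators $Q$. We extend it to $\cT$ by this rule.

Let $\cT'\subset\cT$ be the free submodule generated by the fields $Z_i$ with $Z_iu_j=\delta_{ij}\chi$ and $Z_is=0$. It is stable under $\mathsf L_{\partial_b}$, since $\partial_bs=0$.

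The $\h^\perp$-valued elements form a $\cD$-module $\mathcal M$, in which $\partial$ acts by $\nabla$. Let $\varphi:\cT\to\mathcal M$ be the $\cD$-linear map sending $1\otimes v$ to the $\h^\perp$-component of $e^{\ad U}v$. For $b\in Z(\h)$ of weight $\geq0$, let $A,B$ be given by Lemma \ref{lem:adm}(c), and put
\[
\nabla_b=\partial_b+\ad(b+B).
\]
This operator commutes with $\nabla$. The element $B$ has no constant term, for weight reasons.

\begin{prop}\label{prop:lin}
We have $\varphi\,\mathsf L_{\partial_b}=\nabla_b\,\varphi$, and $\varphi:\cT'\to\mathcal M$ is bijective.
\end{prop}
\begin{proof}
The formula defining $\varphi$ makes sense for all expressions $\sum v_i(-\partial)^i\chi$ with $v_i\in\g[z]$, and it kills the image of $\ad\cL(z)$. The first claim therefore follows from
\[
[\partial_b,Z]q=(\partial_b+\ad A)(Zq)-[\cL(z),ZA].
\]

In each weight, $\cT'$ and $\mathcal M$ are complete for the filtration by the weight of the coefficients in $\W$. So it is enough to prove bijectivity at $q=0$. Write $\xi$ for the image of $\partial\in\cD$, extend scalars to $\C[\xi^{\pm1}]$, and put $\nabla_0=\ad\Lambda-\xi$. This operator is invertible on $\h$, since $\ad f_2$ is nilpotent. At $q=0$, the map $\varphi$ becomes the natural map $\g^e\to\hg/\nabla_0\hg$.

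We have $\kk_{\geq0}=\kk^{e_2}\oplus\nabla_0\kk_{\geq1}$. By \eqref{eq:dress}, the linear part of $s$ sends $v$ to the $\kk^{e_2}$-component of $v_\kk$, where $v_\kk$ is the orthogonal projection of $v$ to $\kk$. So $\cT'$ becomes
\[
\{v\in\g^e\mid v_\kk\in\nabla_0\kk_{\geq1}\}.
\]

\emph{Injectivity.} Suppose that such a $v$ equals $\nabla_0y$. The $\h^\perp$-component of $y$ lies in $\hg_{\geq1}$, because $\ad\Lambda$ is injective on $\h^\perp$. In the $\h$-component of $y$, the negative heights vanish, the height zero part lies in $\kk_{\geq1}$, and the positive heights lie in $\hg_{>0}$. So $y\in\hg_{>0}$. If $y$ involved negative powers of $z$, the coefficient of the lowest one would be killed by the invertible operator $\ad f-\xi$. Thus $y\in\g_{>0}$ and $(\ad f-\xi)y\in\g^e$. The lowest degree term now shows that $y=0$.

\emph{Surjectivity.} The target is spanned by the classes of $\h^\perp_0\subset\g_0$ and of $\h^\perp_{-1/2}\subset[\Lambda,\hg_{1/2}]$. We have $\hg_{1/2}=\g_{1/2}\oplus z^{-1}\g_{-p-1/2}$. For $a\in\g_{-p-1/2}$, choose $a'\in\g_{1/2}$ with $[f,a']=[E,a]$. Condition (ii) gives $[\Lambda,z^{-1}a]=[\Lambda,a']$. So $[\Lambda,\hg_{1/2}]=[\Lambda,\g_{1/2}]$, and every class has a representative $y\in\g_{\geq0}$. Subtracting $y_\kk$, we may assume that $y_\kk=0$. Write $y=v+\nabla_0y'$ with $v\in\g^e$ and $y'\in\g_{\geq1}$. Then $v$ is the required preimage.
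\end{proof}

In particular, the linear part of $\partial_b$ in the variables $u$ is equivalent to $-\ad b$ on $\h^\perp$. So $\partial_b\neq0$ unless $b$ is central in $\hg$. For $b=z^k\Lambda_s$ with $k\geq0$, this linear part is invertible. Since $\partial_{k-1}=-X^K_{H_k}$ and $\cS$ is central for $K$, the linear part of $\delta H_k/\delta u$ in $u$ is also invertible for large $k$. Lemma \ref{lem:span} thus applies to the sequences $\partial_ku$ and $\delta H_k/\delta u$, and gives the following.

\begin{lem}\label{lem:kill}
\begin{enumerate}[\rm(a)]
\item An element of $\W$ killed by all $\partial_k$ lies in $\cS$. In particular, $\cS$ is the whole center of $K$.
\item A skew-symmetric $\lambda$-bracket on $\W$, not necessarily satisfying the Jacobi identity, is zero if $\cS$ is central and all $H_k$ are Casimirs for it.
\end{enumerate}
\end{lem}

\subsection{Flat sections}
\begin{lem}\label{lem:generic}
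Let $0<i<N$. The vectors $\dot\eta(v)^{(i)}$, for $v\in\g^e$ with $\dot s(v)=0$, span $\h^{(i)}$ modulo $[f_2,\h^{(i)}]$.
\end{lem}
\begin{proof}
Let $a\in\h^{(-i)}$ commute with $f_2$ and be orthogonal to these vectors. We must show that $a=0$. We have $a\in\g[z]$ and $[\Lambda,a]=0$, so the coefficient $a_0$ of $z^0$ lies in $\g^f$. By \eqref{eq:lin}, $(a_0|v)=0$ for all $v\in\g^e$ orthogonal to $\kk^{f_2}$. Hence $a_0\in\kk^{f_2}$.

The element $z^{-1}(a-a_0)\in\g[z]$ has positive heights, so it lies in $\g_{>0}$. It commutes with $\Lambda$, hence with $f$, so it is zero. Thus $a=a_0$ has both heights $-i$ and $0$, and $a=0$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $V$ be a graded $\C[z^{\pm1}]$-linear $\h$-module with finite dimensional components, on which $x_2$ is diagonalizable with finitely many eigenvalues. Let $\kappa\in\{0,\infty\}$. Let $\psi$ be a homogeneous $V$-valued element such that $D\psi$ vanishes in heights $<\kappa$. If the part $\psi_0$ of $\psi$ in heights $<\kappa$ is nonzero, then it is a constant of a single height $i_0$, and $\h^{(i)}\psi_0=0$ for $0\leq i<\kappa-i_0$.
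\end{lem}
\begin{proof}
Let $\psi_1$ be the component of $\psi$ of lowest height $i_0<\kappa$. Then $(\partial+f_2+s)\psi_1=0$. By Lemma \ref{lem:order}, $\psi_1$ is constant. It is therefore killed by $f_2$ and $\kk^{e_2}$, which generate $\kk$. In particular its degree is $i_0$, so $\psi$ has weight $-i_0$.

Let $i>0$ be minimal with $\h^{(i)}\psi_1\neq0$, with $i=\infty$ if there is none. If $i$ is finite then $i<N$, by $\C[z^{\pm1}]$-linearity. The element $\psi-\psi_1$ vanishes in heights $<\min(\kappa,i_0+i)$. Indeed, the first paragraph would otherwise apply to it and give it a weight different from $-i_0$.

It remains to exclude $i_0+i<\kappa$. In that case
\[
(\partial+f_2+s)\psi^{(i_0+i)}+\eta^{(i)}\psi_1=0 .
\]
Take the linear part at a constant $v$ with $\dot s(v)=0$. We get $\dot\eta(v)^{(i)}\psi_1\in f_2V$. By Lemma \ref{lem:generic}, the $\mathfrak{sl}_2$-submodule $\h^{(i)}\psi_1$ lies in $f_2V$. Since $\ker e_2\cap f_2V=0$, it is zero, a contradiction.
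\end{proof}

\section{Integrals of motion}\label{sec:int}

\subsection{Symmetries of a single equation}
In the symmetry approach, canonical densities are obtained as traces. The corresponding supertraces can vanish identically, so we work with the whole connection $\nabla$.

\begin{prop}\label{prop:one}
Let $f\neq0$. Let $b\in Z(\h)$ have weight $j>1$ and not be central in $\hg$. If a vector field $X$ of weight $\geq0$ commutes with $\partial_b$, then $X(H_k)=0$ for all $k\in\Z$.
\end{prop}
\begin{proof}
On $\h^\perp$, put $\alpha=\ad\Lambda_s$, $\beta=\ad b$ and $\nu=\ad f_2$. The operators $\alpha^{-2j}\beta^2$ and $\alpha^{-2N}z^2$ preserve degrees and commute with $\h$ and $z$. Setting $z=1$ shows that they are diagonalizable with finitely many eigenvalues. So $\m=[b,\hg]$ is a finite direct sum of joint eigenspaces $\m'$, on each of which
\[
\beta^2=c\,\alpha^{2j},\qquad z^2=c'\alpha^{2N},\qquad c,c'\in\C^\times .
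\]

\emph{Step 1: an action of $X$ on $\m'$.} On $\m'$-valued elements, define
\[
\widehat X=\mathrm{pr}_{\m'}\circ\varphi\circ\mathsf L_X\circ(\varphi|_{\cT'})^{-1}.
\]
By Proposition \ref{prop:lin}, $\widehat X$ commutes with $\nabla_b$. It satisfies the rule \eqref{eq:semi}, so it commutes with $\nabla$, and $T=\widehat X-X$ is $\W$-linear. All these maps preserve the filtration by the weight of coefficients. Hence $T$ is a homogeneous element with values in the graded endomorphisms of $\m'$.

\emph{Step 2: $T$ commutes with $\alpha$.} Since $X$ and $\partial_b$ vanish at $q=0$, the constant term of $T$ commutes with $\alpha+\nu$ and with $\beta$. It therefore commutes with $\alpha^{2j}$ and with the unipotent operator $(1+\nu\alpha^{-1})^{2j}$. So it commutes with $1+\nu\alpha^{-1}$, and finally with $\alpha$. Thus $\Theta=[T,\alpha]=[\widehat X,\alpha]$ has no constant term.

The operator $\Theta$ commutes with $\nabla$ and $\nabla_b$. Let $D$ and $D_b=\partial_b+B$ act on endomorphisms by commutators, and let $\alpha_R,\beta_R$ denote right multiplication by $\alpha,\beta$. Then
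\[
\alpha\Theta=(\alpha_R-D)\Theta,\qquad\beta\Theta=(\beta_R-D_b)\Theta .
\]
Both $D$ and $D_b$ commute with left and right multiplication by $\alpha$ and $\beta$. Hence
\begin{equation}\label{eq:Theta}
c\,(\alpha_R-D)^{2j}\Theta=(\beta_R-D_b)^2\Theta .
\end{equation}
The terms $c\,\alpha_R^{2j}\Theta$ and $\beta_R^2\Theta$ cancel. The operators $D$ and $D_b$ do not lower heights, while $\alpha_R$ and $\beta_R$ lower them by $1$ and $j$.

Suppose that $\Theta\neq0$, with lowest height $i_0$. Since $j>1$, the component of \eqref{eq:Theta} of height $i_0+1-2j$ is
\[
-2jc\,\alpha_R^{2j-1}(\partial+f_2+s)\Theta^{(i_0)}=0 .
\]
By Lemma \ref{lem:order}, $\Theta^{(i_0)}$ is constant, a contradiction. So $T$ commutes with $\alpha$, and hence with $z^2$. Replacing $T$ by $\frac12(T+zTz^{-1})$, we may assume that it commutes with $z$.

\emph{Step 3: conclusion.} Take the direct sum of the operators $T$ over the eigenspaces $\m'$. Let $\mathfrak E$ be the algebra of $\C[z^{\pm1}]$-linear endomorphisms of $\m$, and let $\rho:\h\to\mathfrak E$ be the adjoint action. By Step 2, the relation $[\nabla,X+T]=0$ reads
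\begin{equation}\label{eq:DT}
\rho(X\eta)=DT .
\end{equation}
Apply Lemma \ref{lem:flat} to $V=\mathfrak E/\rho(\h)$ with $\kappa=\infty$. We obtain $T=T_0+\rho(C)$, where $C$ is $\h$-valued and $T_0$ is a constant normalizing $\rho(\h)$.

At $z=1$, the space $[b,\g]$ generates the ideal $[\g,\g]$, whose centralizer is the center of $\g$. So $\ker\rho$ is the center of $\hg$. It is orthogonal to $z^k\Lambda_s$, because $p>0$. Thus $\mu_k(\rho(y))=(z^k\Lambda_s|y)$ is a well defined functional on $\rho(\h)$, and it vanishes on commutators.

We claim that $\mu_k$ also vanishes on $[\rho(\h),T_0]$. By homogeneity it suffices to check, at $z=1$, that $[\rho(y),T_0]\in\rho([\mathfrak l,\mathfrak l])$ for $y\in\mathfrak l=\mathfrak t+[\mathfrak l,\mathfrak l]$. For $y\in[\mathfrak l,\mathfrak l]$ this is the Jacobi identity. For $y\in\mathfrak t$, the operator $\ad\rho(y)$ is semisimple. So an element of $\rho(\mathfrak l)$ which lies in its image belongs to $[\rho(y),\rho(\mathfrak l)]$. This proves the claim.

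Applying $\mu_k$ to \eqref{eq:DT} now gives $X(z^k\Lambda_s|\eta)=\partial(z^k\Lambda_s|C)$.
\end{proof}

\subsection{Lenard--Magri sequences}
In this subsection $f=0$ is allowed. Let
\[
\mathcal I=\{F\in\tint\W\mid\{F,H_k\}=0\text{ for all }k\in\Z\}.
\]
This space is graded by weight and parity.

\begin{lem}\label{lem:descent}
For each $F\in\mathcal I$ of weight $\Delta$, there is $F'\in\mathcal I$ of weight $\Delta-N$ such that $X^K_F=-X_{F'}$.
\end{lem}
\begin{proof}
The field $Y=X_F$ commutes with all $\partial_k$. By Lemma \ref{lem:kill}(a), $Y\cS\subset\cS$. Consider the $\lambda$-bracket
\begin{equation}\label{eq:LYK}
Y\{v_\lambda w\}_K-\{Yv_\lambda w\}_K-\{v_\lambda Yw\}_K .
\end{equation}
The subalgebra $\cS$ is central for it. The Hamiltonian field of $H_k$ for it is $-[Y,\partial_{k-1}]-X^K_{Y(H_k)}=0$. By Lemma \ref{lem:kill}(b), the bracket \eqref{eq:LYK} vanishes.

For every $z$, the field $X_F+zX^K_F$ is a derivation of $\{\,_\lambda\,\}+z\{\,_\lambda\,\}_K$. The coefficient of $z$ in this identity now shows that $X=X^K_F$ is a derivation of $\{\,_\lambda\,\}$.

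The field $X$ kills $\cS$, which contains $(c|q)$ for $c\in\mathfrak c$. By \eqref{eq:XK}, $X^K_{\int\omega}=-X_{\int(E|q)}$. This is $0$ if $p>0$, and $-\partial_{-1}$ if $p=0$. In both cases $X(\int\omega)=0$. Lemma \ref{lem:ham} gives $X=-X_{F'}$ with $F'$ of weight $\Delta-N$. Finally, $X(H_k)=\partial_{k-1}F=0$, so $F'\in\mathcal I$.
\end{proof}

\begin{thm}\label{thm:I}
We have $\mathcal I=\int\cS+\{H_b\mid b\in\mathfrak a\}$.
\end{thm}
\begin{proof}
One inclusion is Proposition \ref{prop:hier}(c). Let $F\in\mathcal I$ be homogeneous. Lemma \ref{lem:descent} gives $F_0=F,F_1,F_2,\dots$ with $K\delta F_i=-P\delta F_{i+1}$. The weights decrease, so $F_i=0$ for large $i$. Then
\[
(P+zK)\sum_iz^i\delta F_i=P\delta F .
\]
Let $R\in\g[z]$ be the lift of $\sum_iz^i\delta F_i$ at the point $q+zE$. Then $[\cL(z),R]=P\delta F\in\g^e$ and $\pi R|_{z=0}=\delta F$.

Write $e^{\ad U}R=C+C^\perp$ with $C\in\h$ and $C^\perp\in\h^\perp$. Both $\nabla C$ and $\nabla C^\perp$ lie in $\hg_{\geq0}$. So $C$ is admissible and $C^\perp\in\hg_{\geq1}$. It follows that $\delta F=a(C)$.

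By Lemma \ref{lem:height}, $DC$ has no negative heights. Apply Lemma \ref{lem:flat} with $V=\h$ and $\kappa=0$. The part of $C$ of negative height is a constant $b\in\h^{(-j)}$, possibly zero, which commutes with $\h^{(i)}$ for $0\leq i<j$. The subspace $[b,\h^{(j)}]\subset\kk$ is orthogonal to $\kk$, hence zero. So $b\in\mathfrak a$. By Lemma \ref{lem:adm}(a), for every vector field $X$,
\[
X(F-H_b)=\tint(C-b|X\eta)=\tint(C^{(0)}|Xs).
\]
Taking $Xu=u$ and $Xs=0$, we conclude that $F-H_b\in\int\cS$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{lem}\label{lem:a}
Let $b\in\mathfrak a$ have weight $j$.
\begin{enumerate}[\rm(a)]
\item If $H_b\in\int\cS$, then $b$ is central in $\hg$ and $H_b=0$.
\item If $b$ is even, then $b\in Z(\h)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $j<N$. Then $(b|\dot\eta(v))=0$ whenever $\dot s(v)=0$, so $b=0$ by Lemma \ref{lem:generic}. Suppose that $j\geq N$. Then $b\in Z(\h)$ and $\partial_{z^{-1}b}=-X^K_{H_b}=0$. By Proposition \ref{prop:lin}, $b$ is central in $\hg$. Hence $\delta H_b=a(b)=0$.

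(b) Set $z=1$. The heights modulo $N$ are recorded by the automorphism $\exp(2\pi\sqrt{-1}\ad(x-x_2)/N)$ of $\mathfrak l$, whose fixed subalgebra is $\kk$. The nilpotent part $b_{\rm n}$ of $b$ lies in the same eigenspace as $b$, and it commutes with $\kk$. The graded Jacobson--Morozov theorem gives $y\in\kk$ with $[y,b_{\rm n}]=b_{\rm n}$. So $b_{\rm n}=0$ and $\ad b$ is semisimple.

On the other hand, $\ad b$ lowers heights by $j$ and kills the heights in $[0,j]$. So it is nilpotent on each $\h^{(i)}$ with $i\geq0$, hence on $\mathfrak l$. Therefore it vanishes on $\mathfrak l$.
\end{proof}

We can now prove Theorem \ref{thm:A}. The integrals of motion of $\partial_b$ form a graded space. If $F$ is a homogeneous nonconstant one, then $X_F$ has weight $\geq0$ and commutes with $\partial_b$. So $F\in\mathcal I$ by Proposition \ref{prop:one}. Conversely, all elements of $\mathcal I$ are integrals of motion of $\partial_b$, by Theorem \ref{thm:I} and Proposition \ref{prop:hier}(c).

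By Theorem \ref{thm:I} and Lemma \ref{lem:a}, $\mathcal I=\mathcal H\oplus\int\cS\oplus\mathcal O$, where $\mathcal O=\{H_a\mid a\in\mathfrak a_{\bar1}\}\cong\mathfrak a_{\bar1}$. Since $Z(\h)$ is even, $\mathfrak a_{\bar1}$ lies in heights between $-N$ and $0$, so it is finite dimensional. The $H_k$ with $k\geq0$ are nonzero by Lemma \ref{lem:a}(a), and they have distinct weights. So $\mathcal H$ is infinite dimensional. The remaining claims are in Proposition \ref{prop:hier} and Lemma \ref{lem:kill}(a). \qed

\section{Integrable systems and $\W$-superalgebras of $\gl(m|n)$}\label{sec:gl}

\subsection{Rectangular $\W$-superalgebras}
We prove Theorem \ref{thm:B}. The two matrix products $\circ$ and $\star$ of \cite{CLS} are exchanged by multiplying the odd entries by $\sqrt{-1}$. So the statement does not depend on which of them is used in \eqref{eq:lax} and in $h_l$.

Let $\g=\gl_N\otimes\gl(m|n)$, $f=f_1=\sum_ie_{i+1,i}\otimes1$ and $E=e_{1N}\otimes1$. Then $\Lambda^N=z$, and
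\[
\h=\C[\Lambda^{\pm1}]\otimes\gl(m|n),\qquad\kk=1\otimes\gl(m|n),\qquad\mathfrak a=\bigoplus_{k\geq1}\C\Lambda^k .
\]
Eliminating the first $N-1$ components from $\cL(z)\Psi=0$ gives $L\psi=(-1)^Nz\psi$ for the last one, where $L$ is monic of order $N$. This is the quasi-determinant construction of \cite[Theorem 1.1]{CLS}, and the entries of the coefficients of $L$ freely generate $\W$. The subalgebra $\cS$ is generated by the elements of weight $1$, that is, by the entries of $u_{N-1}$.

Let $b=\Lambda^k$. As in \cite[\S3]{DS}, the same elimination turns $[\partial_b+A,\cL(z)]=0$ into $\partial_bL=[L,Q]$. Here $Q$ is a differential operator of weight $k$, equal to $(-\partial)^k$ at $q=0$. The operator $Q'=Q-(-1)^k(L^{k/N})_+$ vanishes at $q=0$. Moreover $[L,Q']$ has order at most $N-2$, since $\partial_bu_{N-1}=0$. So the leading coefficient $y$ of $Q'$ satisfies $Ny'+[u_{N-1},y]=0$, and Lemma \ref{lem:order} gives $Q'=0$. Thus $\partial_{\Lambda^k}=\pm d/dt_k$, and Theorem \ref{thm:A} applies when $k\geq2$ and $N\nmid k$.

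It shows that, modulo $\int\cS$, the integrals of motion have the basis $H_{\Lambda^l}$, where $l\geq1$ and $N\nmid l$. These have the distinct weights $l+1$. The functional $\int h_l$ is an integral of motion of weight $l+1$. So it remains to check that $\int h_l\notin\int\cS$ when $l=iN+r$ with $0<r<N$.

Evaluate at the constant operator $L=\operatorname{diag}(L_1,\partial^N,\dots,\partial^N)$, where $L_1=\partial^N+\partial^{N-1-r}+\epsilon$. Total derivatives and elements of $\cS$ of positive weight vanish there. But the $i$-th derivative in $\epsilon$ of $h_l=\pm\frac Nl\Res L_1^{l/N}$ is a nonzero multiple of $\Res L_1^{r/N}$, which is a nonzero polynomial in $\epsilon$. \qed

\subsection{Maximal integrable systems}\label{sec:max}
We prove Theorem \ref{thm:C}. Let $V_1,\dots,V_r$ be the Jordan blocks of $f$, in order of nonincreasing size. For $0\leq i\leq r$, put
\[
\g^{[i]}=\C1_{V_1}\oplus\dots\oplus\C1_{V_i}\oplus\gl(V_{i+1}\oplus\dots\oplus V_r).
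\]
Let $\W_i$ be the $\W$-superalgebra of $\g^{[i]}$ and the restriction of $f$ to $V_{i+1}\oplus\dots\oplus V_r$.

For $i<r$, use the triple of Example \ref{ex:gl} attached to $V_{i+1}$. Then $\h$ is spanned by $\g^{[i+1]}[z^{\pm1}]$ and the powers of $\Lambda_s$ on $V_{i+1}$. So $\kk=\g^{[i+1]}$ and $\mathfrak a\subset Z(\h)$. Proposition \ref{prop:hier} gives a chain of PVsAs $\W=\W_0\supset\dots\supset\W_r$ and abelian subalgebras $\mathcal H_i\subset\int\W_i$. By Theorem \ref{thm:I}, the centralizer in $\int\W_i$ of $\mathcal H_i^+:=\{H_b\mid b\in Z(\h)\}$ is $\mathcal H_i+\int\W_{i+1}$.

The last algebra $\W_r$ has generators $J_1,\dots,J_r$ with $\{J_i{}_\lambda J_j\}=\delta_{ij}\lambda$. Let $\mathcal H_r$ be the span of $\int1$, the $\int J_i$, and the $\int J_i\partial^{2k}J_i$ for $k\geq0$. This is a maximal abelian subalgebra of $\int\W_r$. Indeed, a functional which is homogeneous in each $J_i$, of total degree $n'$, is represented by a polynomial in $\xi_1,\dots,\xi_{n'}$ modulo $\sum_a\xi_a$. The flow $J_i\mapsto J_i'''$ multiplies this polynomial by the sum of the $\xi_a^3$ over the factors $J_i$. A nonempty such sum vanishes modulo $\sum_a\xi_a$ only if it includes all factors and $n'\leq2$.

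The space $\mathcal A=\mathcal H_0+\dots+\mathcal H_r$ is abelian. It contains each $\mathcal H_i^+$, because the $H_b$ with $b$ of weight $0$ are combinations of the $\int J_i$. Suppose that $F\in\int\W_i$ commutes with $\mathcal A$, where $i<r$. After subtracting an element of $\mathcal H_i$, it lies in $\int\W_{i+1}$ and still commutes with $\mathcal A$. By induction, the centralizer of $\mathcal A$ in $\int\W$ is $\mathcal A$.

In the rectangular case, begin instead with the triple of the previous subsection. Its flows are \eqref{eq:lax}, and $\cS\cong\W(\gl(m|n),0)$. Then apply the construction above to $\cS$. \qed

\subsection{An example with an odd integral of motion}
\begin{ex}\label{ex:osp}
The summand $\mathcal O$ vanishes for the triples used above, but not in general. Let $\g=\mathfrak{osp}(3|2)$, so that $\g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $\g_{\bar1}=\C^3\otimes\C^2$. Let $f$ be principal in $\g_{\bar0}$, with $e=e'+e''$. Then $d=\frac32$. Take $f_1=f$ and $E=e'+4e''$.

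Choose bases $v_{-1},v_0,v_1$ of $\C^3$ and $w_-,w_+$ of $\C^2$ in which $e'$ and $e''$ send each vector to the next. The space $\g_{-3/2}$ is spanned by $a=v_{-1}\otimes w_-$. The vector $y=2v_0\otimes w_+-\frac12v_1\otimes w_-$ satisfies $[f,y]=[E,a]$ and $[E,y]=0$. So $(f,0,E)$ is an integrable triple, and $y-z^{-1}a\in\h_{1/2}$.

Here $\kk=\h_0=0$, so $\cS=\C$ and $0\neq\h_{-1/2}\subset\mathfrak a_{\bar1}$. The hierarchy therefore has an odd integral of motion of weight $\frac32$, which lies outside $\mathcal H\oplus\int\cS$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BaDSK} B.~Bakalov, A.~De Sole, V.~G.~Kac, \emph{Computation of cohomology of Lie conformal and Poisson vertex algebras}, arXiv:1903.12059.
\bibitem{BDSK} A.~Barakat, A.~De Sole, V.~G.~Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009), 141--252.
\bibitem{BW} P.~Bowcock, G.~M.~T.~Watts, \emph{On the classification of quantum $W$-algebras}, Nuclear Phys. B 379 (1992).
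\bibitem{CDSKVL} S.~Carpentier, A.~De Sole, V.~G.~Kac, D.~Valeri, J.~van de Leur, \emph{$p$-reduced multicomponent KP hierarchy and classical $\W$-algebras $\W(\gl_N,p)$}, Comm. Math. Phys. 380 (2020).
\bibitem{CLS} S.~Carpentier, G.~S.~Lee, U.~R.~Suh, \emph{Integrable systems on rectangular $\W$-superalgebras via super Adler-type operators}, Comm. Math. Phys. 405 (2024).
\bibitem{DSJKV1} A.~De Sole, M.~Jibladze, V.~G.~Kac, D.~Valeri, \emph{Integrability of classical affine $W$-algebras}, arXiv:2007.01244.
\bibitem{DSJKV2} A.~De Sole, M.~Jibladze, V.~G.~Kac, D.~Valeri, \emph{Integrable triples in semisimple Lie algebras}, arXiv:2012.12913.
\bibitem{DSKV13} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{Classical $\W$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras}, arXiv:1207.6286.
\bibitem{DSKV16} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{Classical $\W$-algebras for $\gl_N$ and associated integrable Hamiltonian hierarchies}, arXiv:1509.06878.
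\bibitem{DS} V.~G.~Drinfeld, V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.
\bibitem{FHM} L.~Feh\'er, J.~Harnad, I.~Marshall, \emph{Generalized Drinfeld--Sokolov reductions and KdV type hierarchies}, arXiv:hep-th/9210037.
\bibitem{FF} B.~Feigin, E.~Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{GD} I.~M.~Gelfand, L.~A.~Dickey, \emph{Fractional powers of operators and Hamiltonian systems}, Funct. Anal. Appl. 10 (1976).
\bibitem{Kac} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.
\bibitem{KMGZ} M.~D.~Kruskal, R.~M.~Miura, C.~S.~Gardner, N.~J.~Zabusky, \emph{Korteweg--de Vries equation and generalizations. V. Uniqueness and nonexistence of polynomial conservation laws}, J. Math. Phys. 11 (1970).
\bibitem{Magri} F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.
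\bibitem{MSS} A.~V.~Mikhailov, A.~B.~Shabat, V.~V.~Sokolov, \emph{The symmetry approach to classification of integrable equations}, in: What is Integrability?, Springer, 1991.
\bibitem{Suh} U.~R.~Suh, \emph{Classical affine W-superalgebras via generalized Drinfeld--Sokolov reductions and related integrable systems}, arXiv:1711.06344.
\bibitem{Vin} E.~B.~Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Selecta Math. Soviet. 6 (1987).
\end{thebibliography}
\end{document}
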